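\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{alglem}{Algebraic Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\Vb}{\overline V}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\dd}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[K\"ahler extensions in every codimension]{An asymptotically sharp extension theorem for real K\"ahler submanifolds in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real K\"ahler submanifold of Euclidean space with codimension $p$ and rank greater than $\frac16p^{3/2}+\frac52p$ is, locally on an open dense set, a complex submanifold of a real K\"ahler submanifold of smaller codimension. The codimension is arbitrary, and neither minimality nor analyticity is assumed. For every $p$ there are examples of rank greater than $\frac16p^{3/2}$ with no such extension, so the exponent and the leading constant are optimal. This answers a question of Yan and Zheng.
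\end{abstract}

\maketitle

\section{Introduction}

By the work of Calabi \cite{Ca}, only very special K\"ahler metrics are induced by holomorphic maps into a complex Euclidean space. It is therefore natural to consider all smooth isometric immersions $f:M^n\to\R^{2n+p}$ of a K\"ahler manifold of complex dimension $n$. These are called \emph{real K\"ahler submanifolds}. The \emph{rank} of $f$ at a point is the complex codimension $r$ of $\Delta\cap J\Delta$ in the tangent space, where $\Delta$ is the kernel of the second fundamental form. Where $r$ is constant, $M$ is foliated by pieces of affine subspaces of complex dimension $n-r$.

There is an easy way to make the rank large, which is to pass to a complex submanifold of a given example. We say that $f$ has a \emph{K\"ahler extension} if $f=h\circ\sigma$, where $h:Q^{n+s}\to\R^{2n+p}$ is a real K\"ahler submanifold with $s\ge1$ and $\sigma:M\to Q$ is a holomorphic embedding. The basic local question is whether this is the only way for the rank to be large.

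Hypersurfaces always have $r\le 1$. If $r>p$, then $f$ has K\"ahler extensions locally on an open dense set when $p=2$ by Dajczer \cite{D}, when $p=3$ by Dajczer and Gromoll \cite{DG}, and when $p=4$ by Yan and Zheng \cite{YZ}; see also \cite{CD1}. Yan and Zheng suggested that, in any codimension, a submanifold without extensions should have its rank bounded in terms of $p$. For $p\le 11$ they conjectured the bound $r\le p$.

Later work has concentrated on that range. Codimensions $5$ and $6$ were first considered by de Carvalho and Guimar\~aes \cite{CG}. Chion and Dajczer showed in \cite{CD2} that for $p\le11$ the second fundamental form has the expected pointwise structure. In \cite{CD3} they pointed out a gap in \cite{CG}, proved the conjecture for $p\le6$, and proved it under additional hypotheses for $7\le p\le 11$. The underlying algebraic estimate is false for $p=12$, by an example of de Carvalho, Chion and Dajczer \cite{CCD}. In arbitrary codimension, Dajczer and Rodr\'iguez \cite{DR} obtained holomorphicity from a hypothesis on the type number. To our knowledge, the literature contains no bound on the rank of submanifolds without extensions in general codimension.

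The purpose of this paper is to prove such a bound, with the correct asymptotics. Put
$$\rho(p)=\frac16\,p^{3/2}+\frac52\,p .$$

\begin{mainthm}
Let $f:M^n\to\R^{2n+p}$ be a real K\"ahler submanifold. Then $M$ has an open dense subset such that, on each of its components $U$, we have $f|_U=h\circ\sigma$, where $h:Q^{n+s}\to\R^{2n+p}$, $s\ge 0$, is a real K\"ahler submanifold, $\sigma:U\to Q$ is a holomorphic embedding, and $h$ has rank at most $\rho(p)$ at every point of $\sigma(U)$. If $f$ is minimal, then so is $h$.

In particular, if $f$ has rank $r>\rho(p)$ everywhere, then each $f|_U$ has a K\"ahler extension.
\end{mainthm}

Thus, apart from a part of rank at most $\rho(p)$, the second fundamental form of any real K\"ahler submanifold comes from a holomorphic embedding. The leading term of $\rho$ cannot be improved.

\begin{theorem}\label{sharp}
For every $p\ge1$ there is a complete minimal real K\"ahler submanifold $f:M^n\to\R^{2n+p}$, with rank $n>\frac16p^{3/2}$ everywhere, no open subset of which has a K\"ahler extension.
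\end{theorem}

So the largest rank of a submanifold without extensions is $\frac16p^{3/2}+O(p)$. We do not determine the lower order term. Since $\rho(p)>p$, the Main Theorem does not decide the exact bound conjectured in \cite{YZ} for $7\le p\le11$.

The constant comes from commutative algebra. The examples are built from Gorenstein algebras of socle degree four of the kind used by Stanley \cite{St}. Their Hilbert functions are $(1,n,p,n,1)$, and Migliore, Nagel and Zanello \cite{MNZ} proved that the least possible $p$ in such a sequence is asymptotic to $(6n)^{2/3}$. We do not use their theorem, but the Main Theorem may be viewed as a geometric counterpart of it.

The proof has three parts. First, Macaulay's theorem on Hilbert functions singles out a canonical piece of the second fundamental form, which we call its core. The tensors that would obstruct the construction of an isotropic extension of the holomorphic tangent bundle vanish on the core. Second, when $f$ is not minimal, the bundles involved are not holomorphic. We split the $(1,1)$ part of the second fundamental form into irreducible blocks and treat one block at a time, at a total cost linear in $p$. Third, we replace the developable rulings of \cite{DG,YZ,CD3} by a more flexible construction, in which the rulings need be neither developable nor transversal to $M$. Moore's lemma on flat bilinear forms \cite{Mo} is used throughout, as it is in the earlier work.

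\section{Preliminaries}

We extend the Euclidean metric to a complex bilinear form $\ip{\,}{\,}$ on $\C^{2n+p}$. The words \emph{orthogonal} and \emph{isotropic} refer to this form, and all dimensions are complex unless stated otherwise. Let $T=V\oplus\Vb$ be the complexified tangent bundle, where $V$ consists of the vectors of type $(1,0)$, and let $N$ be the complexified normal bundle. We regard them as subbundles of $M\times\C^{2n+p}$. Then $V$ is isotropic and $V^\perp=V\oplus N$. The letters $\xb,\yb$ always denote vectors or vector fields in $\Vb$.

We write $\dd_u$ for the ordinary derivative of a $\C^{2n+p}$-valued function in the direction $u\in T$. If $D\subseteq T$ and $B\subseteq M\times\C^{2n+p}$ are subbundles, then $\dd_DB$ is the span of $B$ and of all $\dd_ub$, with $u\in D$ and $b$ a section of $B$. We call $B$ \emph{$D$-invariant} if $\dd_DB=B$.

It suffices to prove that every nonempty open subset of $M$ contains a nonempty connected open set $U$ as in the Main Theorem, since a maximal disjoint family of such sets has dense union. So we will shrink $M$ finitely many times without comment, in order that all the families of subspaces we define are smooth subbundles. This is clearly possible for kernels and images. It is also possible for subspaces that depend semialgebraically on the value of a smooth tensor, such as the blocks and cores below. Indeed, a semialgebraic map is smooth on each stratum of a finite stratification, and the preimage of some stratum has interior points.

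Let $\alpha$ be the complexified second fundamental form. Following \cite{FHZ,YZ}, write $S(X,Y)=\alpha(X,Y)$ and $H(X,\overline Y)=\alpha(X,\overline Y)$ for $X,Y\in V$. The rank of $f$ is the codimension in $V$ of $\{Z\in V:\alpha(Z,T)=0\}$, and $f$ is minimal if and only if $H=0$. Since the curvature of $M$ preserves $V$, the Gauss equation gives
\begin{equation}\label{gauss}
\ip{\alpha(u,X)}{\alpha(v,Y)}=\ip{\alpha(v,X)}{\alpha(u,Y)},\qquad u,v\in T,\quad X,Y\in V.
\end{equation}
Let $K=\{Z\in V:H(Z,\Vb)=0\}$. The span $N'$ of the values of $H$ is invariant under conjugation, so there is an orthogonal decomposition $N=N'\oplus N''$. Denote the dimensions of the summands by $p'$ and $p''$. By \eqref{gauss},
$$S(V,K)\subseteq N''.$$

A bilinear map $(u,a)\mapsto\beta_ua$ into a space with a symmetric bilinear form is \emph{flat} if $\ip{\beta_ua}{\beta_vb}=\ip{\beta_va}{\beta_ub}$. The following lemma is due to Moore \cite{Mo}.

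\begin{lemma}\label{moore}
Let $\beta$ be flat, and choose $u$ so that $\beta_u$ has maximal rank. Then $\beta_v(\ker\beta_u)\subseteq \operatorname{Im}\beta_u\cap(\operatorname{Im}\beta_u)^\perp$ for all $v$.
\end{lemma}

\begin{proof}
Let $\beta_ua=0$. For $t\ne0$ the image of $\beta_{u+tv}$ contains $\beta_va$, and it converges to the image of $\beta_u$ as $t\to0$. Moreover $\ip{\beta_va}{\beta_ub}=\ip{\beta_ua}{\beta_vb}=0$.
\end{proof}

Next we describe $H$ at a point. Part (a) is known; see \cite{FHZ}. When $H=0$ we take $q=1$, $V_1=V$ and $\psi_1=0$.

\begin{lemma}\label{blocks}
\textup{(a)} $\dim V/K\le p'$.

\textup{(b)} There are canonical subspaces $V_1,\dots,V_q\supseteq K$ with $V/K=\bigoplus V_a/K$, such that $H(V_a,\Vb_b)=0$ for $a\ne b$ and the spans $N_a$ of the sets $H(V_a,\Vb_a)$ are linearly independent.

\textup{(c)} There are linear maps $\psi_a:\Vb\to V_a/K$ with the following properties. Each $\psi_a$ is zero or onto, and vanishes on $\overline K$ and on $\Vb_b$ for $b\ne a$. Every linear map $\psi:\Vb\to V/K$ such that
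\begin{equation}\label{sym}
H(\psi\xb,\yb)=H(\psi\yb,\xb)
\end{equation}
is a linear combination of the $\psi_a$.
\end{lemma}

\begin{proof}
By \eqref{gauss},
\begin{equation}\label{pos}
\ip{H(X,\overline X)}{H(Y,\overline Y)}=|H(X,\overline Y)|^2 .
\end{equation}
Choose $\xb$ so that $H(\cdot,\xb)$ has maximal rank. If $H(X,\xb)=0$, then the real vector $H(X,\overline X)$ is isotropic by Lemma \ref{moore}, hence zero. So $X\in K$ by \eqref{pos}. This proves (a).

Let $\eta_0=\sum H(e_i,\overline e_i)$ for a unitary basis $\{e_i\}$ of $V$. By \eqref{pos}, the Hermitian form $(X,Y)=\ip{H(X,\overline Y)}{\eta_0}$ is positive definite on $V/K$. For real $\eta\in N'$, define a self-adjoint operator $\Gamma_\eta$ on $V/K$ by $(\Gamma_\eta X,Y)=\ip{H(X,\overline Y)}{\eta}$. Decompose $V/K$ orthogonally into subspaces $V_a/K$ that are invariant and irreducible under these operators. Then $H(V_a,\Vb_b)=0$ for $a\ne b$. By \eqref{gauss} the $N_a$ are mutually orthogonal. They are invariant under conjugation, and hence independent. If $\eta$ is the $N_a$-component of $\eta_0$, then $\Gamma_\eta$ is the projection onto $V_a/K$. So the decomposition is unique up to order, and (b) follows.

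Let $\psi$ satisfy \eqref{sym}. Then $\psi(\overline K)=0$. If $\xb\in\Vb_a$ and $\yb\in\Vb_b$ with $a\ne b$, then the two sides of \eqref{sym} lie in $N_b$ and $N_a$, so they vanish. Hence $\psi(\Vb_a)\subseteq V_a/K$, and we may consider each block separately. The antilinear operator $\tau X=\psi\overline X$ on $V_a/K$ satisfies $(\Gamma_\eta\tau X,Y)=(\Gamma_\eta\tau Y,X)$. Using this for $\eta$ and for $\eta_0$, we get
$$(\Gamma_\eta\tau X,Y)=(\tau Y,\Gamma_\eta X)=(\tau\Gamma_\eta X,Y).$$
So $\tau$ commutes with every $\Gamma_\eta$. By irreducibility, $\tau$ is zero or invertible. The quotient of two nonzero solutions is complex linear, so it is a scalar by Schur's lemma. This proves (c).
\end{proof}

\begin{lemma}\label{codazzi}
Let $Z$ be a section of $K$, so that $\dd_{\xb}Z=\nabla_{\xb}Z\in V$.

\textup{(a)} The map $\xb\mapsto\dd_{\xb}Z \bmod K$ is a linear combination of the $\psi_a$.

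\textup{(b)} $\nabla_Z$ preserves each $\Vb_a$.

\textup{(c)} $\nabla^\perp_{\xb}\big(S(v,Z)\big)\equiv S(v,\dd_{\xb}Z)+S(\nabla_{\xb}v,Z) \bmod N'$ for every section $v$ of $V$.
\end{lemma}

\begin{proof}
The Codazzi equation $(\nabla_{\xb}\alpha)(Z,\yb)=(\nabla_{\yb}\alpha)(Z,\xb)$ says that the map in (a) satisfies \eqref{sym}. Next let $\xb$ and $Y$ be sections of $\Vb_a$ and $V_b$, with $b\ne a$. The equation $(\nabla_Z\alpha)(Y,\xb)=(\nabla_Y\alpha)(Z,\xb)$ reads
$$H(Y,\nabla_Z\xb)=H(\nabla_YZ-\nabla_ZY,\xb).$$
The left side lies in $N_b$ and the right side in $N_a$. So both vanish, which gives (b). Finally, (c) follows from $(\nabla_{\xb}\alpha)(v,Z)=(\nabla_v\alpha)(Z,\xb)=-H(\nabla_vZ,\xb)$.
\end{proof}

\section{The Algebraic Lemma}

In this section $V$ is a fixed complex vector space. A \emph{pair} $(A,B)$ consists of two finite-dimensional complex vector spaces and a bilinear map $V\times A\to B$, written $(v,a)\mapsto v\cdot a$. A \emph{morphism} $(A,B)\to(A_1,B_1)$ consists of linear maps $\mu:A\to A_1$ and $\nu:B\to B_1$ with $\nu(v\cdot a)=v\cdot\mu(a)$. Subpairs and quotient pairs are defined in the obvious way. For a subspace $B'\subseteq B$, put $A(B')=\{a\in A:V\cdot a\subseteq B'\}$. Let
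$$\varphi(m)=\frac m6\big(3+\sqrt{8m+1}\big).$$

\begin{defn}
A pair $(A,B)$ is \emph{tame} if $\dim A(B')\le\varphi(\dim B')$ for every subspace $B'\subseteq B$. In particular, $A(0)=0$ in a tame pair.
\end{defn}

A subpair of a tame pair is tame. Since $\varphi(m)/m$ is increasing, we have $\varphi(m)+\varphi(m')\le\varphi(m+m')$. It follows that $(A,B)$ is tame whenever a subpair $(A_1,B_1)$ and the quotient $(A/A_1,B/B_1)$ are both tame. To see this, apply the definition to $B'\cap B_1$ and to the image of $B'$ in $B/B_1$.

\begin{lemma}\label{mac}
The pair $(\Sym^3V^*,\Sym^2V^*)$, with $v\cdot c=c(v,\cdot,\cdot)$, is tame.
\end{lemma}

\begin{proof}
Let $B'\subseteq\Sym^2V^*$ have dimension $m=\binom{k+1}2+j$, where $0\le j\le k$. The quotient of $\Sym V$ by the ideal generated by the annihilator of $B'$ has dimension $m$ in degree two and $\dim A(B')$ in degree three. Macaulay's theorem (\cite{Ma}, or \cite[Theorem 4.2.10]{BH}) states that the latter dimension is at most $\binom{k+2}3+\binom{j+1}2$.

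Write $m=x(x+1)/2$ with $x$ real and $k\le x<k+1$. Then $\varphi(m)=m(x+2)/3$ and $j\le(x-k)(k+1)$. Therefore
$$\varphi(m)-\binom{k+2}3=\binom{k+1}2\frac{x-k}3+\frac{j(x+2)}3\ge\frac{jk}6+\frac{j(k+2)}3\ge\binom{j+1}2,$$
as required.
\end{proof}

\begin{alglem}
Every pair $(A,B)$ has a unique subpair $(\Z,E)$, called its \emph{core}, such that

\textup{(i)} the quotient $(A/\Z,B/E)$ is tame;

\textup{(ii)} every morphism from $(\Z,E)$ to a tame pair is zero.

\noindent If $A'\subseteq A$, then the core of $(A',B)$ is contained in that of $(A,B)$. If $B$ has dimension $d$ and carries a nondegenerate symmetric bilinear form for which $V\times A\to B$ is flat, then
\begin{equation}\label{corebound}
\dim A/\Z\le d+\tfrac16d^{3/2}.
\end{equation}
\end{alglem}

\begin{proof}
Choose $E\subseteq B$ of least dimension such that $(A/A(E),B/E)$ is tame; the subspace $B$ itself has this property. Put $\Z=A(E)$, so that (i) holds. Let $(\mu,\nu)$ be a morphism from $(\Z,E)$ to a tame pair, and let $E'=\ker\nu$. By tameness, $\mu(a)=0$ if and only if $V\cdot\mu(a)=0$. So $\ker\mu=A(E')$, and $(\Z/A(E'),E/E')$ embeds in a tame pair. Together with (i), this shows that $(A/A(E'),B/E')$ is tame. Hence $E'=E$, and (ii) follows. Uniqueness and monotonicity follow by applying (ii) to the natural morphism from one core to the quotient by the other.

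Now assume flatness. Choose $u\in V$ so that $m=\dim u\cdot A$ is maximal. Let $A_0=\{a:u\cdot a=0\}$, and let $i$ be the dimension of the span of $V\cdot A_0$. Lemma \ref{moore} gives $i\le m$ and $i\le d-m$, so $2i\le d$. By (i), the image of $A_0$ in $A/\Z$ has dimension at most $\varphi(i)$. Thus
$$\dim A/\Z\le m+\varphi(i)\le d+\frac i6\big(\sqrt{8i+1}-3\big)\le d+\frac16(2i)^{3/2},$$
which proves \eqref{corebound}.
\end{proof}

\section{The Extension Theorem}

The following criterion will produce the extensions. The bundle $L$ plays the role of the ruling in \cite[Theorem 2]{YZ}. Here, however, $L$ may meet $V$, and its derivatives may leave $V+L$.

\begin{theorem}\label{ext}
Let $P\subseteq V$ be a subbundle such that $D=P\oplus\Vb$ is involutive. Let $L\subseteq M\times\C^{2n+p}$ be a subbundle such that $P+L$ and $V+L$ have constant dimension, and suppose that

\textup{(i)} $\dd_DL\subseteq P+L$;

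\textup{(ii)} $V+\dd_TL$ is isotropic and orthogonal to $N'$.

\noindent Then, near any point, $M$ is a complex submanifold of a real K\"ahler submanifold $h:Q\to\R^{2n+p}$, with $h|_M=f$ and $dh(T^{1,0}Q)=V+L$ along $M$. If $f$ is minimal, then so is $h$.
\end{theorem}

\begin{proof}
Choose sections $\lambda_1,\dots,\lambda_m$ of $L$ that form a frame of $(P+L)/P$, in such a way that $\lambda_1,\dots,\lambda_s$ form a frame of $(V+L)/V$. Let $\vartheta$ be the $(1,0)$ part of $df$. On $M\times\C^m$, consider the vector-valued one-form
$$\Theta=\vartheta+d\Big(\sum_{i=1}^m t_i\lambda_i\Big).$$
Its values lie in $V+\dd_TL$. In holomorphic coordinates on $M$, the coefficients of $d\Theta=d\vartheta$ are $\pm\dd^2f/\dd z_i\dd\bar z_j$. These are values of $H$, since $M$ is K\"ahler. So $d\Theta$ takes values in $N'$, while $\Theta$ and $\overline\Theta$ take values in $(N')^\perp$.

The distribution $\widehat D=D\oplus(T\C^m\otimes_\R\C)$ is involutive. By (i), $\Theta$ maps $\widehat D$ into $P+L$. This map is onto at $t=0$, and hence for small $t$. Its kernel $\mathcal H$ therefore has dimension $n+m$. At $t=0$ it is spanned by $\Vb$ and the $\dd/\dd\bar t_i$. So near $t=0$, $\mathcal H$ is the $(0,1)$ bundle of an almost complex structure. If $u,v$ are sections of $\mathcal H$, then $[u,v]\in\widehat D$ and
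$$\Theta([u,v])=-d\Theta(u,v)\in(N')^\perp\cap N'=0.$$
By the Newlander--Nirenberg theorem \cite{NN}, this structure is integrable. It contains $M=M\times\{0\}$ as a complex submanifold, and $\Theta$ has type $(1,0)$.

Near the given point, choose a complex submanifold $Q\supseteq M$ of dimension $n+s$ whose $(1,0)$ tangent space at that point is spanned by $V$ and $\dd/\dd t_1,\dots,\dd/\dd t_s$. Let $h$ be the restriction to $Q$ of
$$f+\sum_{i=1}^m\big(t_i\lambda_i+\overline{t_i\lambda_i}\big).$$
Then $dh=\Theta+\overline\Theta$. After shrinking $Q$, the map $dh$ sends $T^{1,0}Q$ injectively onto an isotropic subspace, which equals $V+L$ along $M$. An isotropic subspace meets its conjugate trivially. So $h$ is an immersion, and the induced metric is Hermitian. Its fundamental form is a constant multiple of $\langle\Theta\wedge\overline\Theta\rangle$. This form is closed, because the values of $d\Theta$ and $d\overline\Theta$ are orthogonal to those of $\Theta$ and $\overline\Theta$. Thus $Q$ is K\"ahler.

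If $f$ is minimal, then $d\Theta=0$. So $h$ is pluriharmonic, and hence minimal.
\end{proof}

\section{The Proof of the Main Theorem}

We first construct an isotropic bundle $W\supseteq V$ that is constant along a distribution of small codimension. We then find the bundle $L$ of Theorem \ref{ext} inside $W$.

For a subbundle $K'\subseteq K$, consider at each point the flat pair $(K',N'')$ with $v\cdot Z=S(v,Z)$. Denote its core by $(\Z(K'),E(K'))$. Let $W(K')$ be the smallest $\Z(K')$-invariant subbundle of $M\times\C^{2n+p}$ that contains $V$. All three bundles depend monotonically on $K'$.

\begin{lemma}\label{iso}
The bundle $W=W(K')$ is orthogonal to $\dd_VW$. In particular, it is isotropic, and $\dim W/V\le p/2$.
\end{lemma}

\begin{proof}
Write $(\Z,E)$ for the core. Define $W_{-1}=V$, $W_m=\dd_\Z W_{m-1}$, and $\Z_0=\Z$, $\Z_m=\dd_\Z\Z_{m-1}$. Then $W=\bigcup W_m$, $\Z_m\subseteq W_{m-1}$, and $W_0=V\oplus E=V+\dd_V\Z$. Commuting derivatives and using $[V,V]\subseteq V$, we obtain by induction
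\begin{equation}\label{flag}
W_m=V+\dd_V\Z_m .
\end{equation}

Fix holomorphic coordinates, and let subscripts denote derivatives along the fields $\dd_i=\dd/\dd z_i$. We first prove the following assertion for any $\C^{2n+p}$-valued function $\chi$:
\begin{equation}\label{star}
\text{if all $\chi_i$ and $\chi_{ij}$ are orthogonal to $V$, then they are orthogonal to $W$.}
\end{equation}
Suppose they are orthogonal to $W_{m-1}$, where $m\ge0$. Differentiating along $\Z$ shows that $\chi_i\perp W_m$. Let $\Pi=\dd_{X_1}\cdots\dd_{X_m}$, where the $X_l$ are sections of $\Z$. It induces a bundle map $E\cong W_0/V\to W_m/W_{m-1}$, and the images of these maps span $W_m/W_{m-1}$. So we may define a bundle map
$$\nu:E\to\Sym^2V^*,\qquad \nu(e)(\dd_i,\dd_j)=\ip{\Pi e}{\chi_{ij}}.$$
Let $Z$ be a section of $\Z$. Then $\Pi Z\in W_{m-1}$, and by \eqref{flag} we have $\Pi\dd_kZ\equiv\dd_k\Pi Z$ modulo $W_{m-1}$. Hence
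$$\nu\big(S(\dd_k,Z)\big)(\dd_i,\dd_j)=\ip{\dd_k\Pi Z}{\chi_{ij}}=-\ip{\Pi Z}{\chi_{ijk}}.$$
The left side is tensorial in $Z$, and the right side is symmetric in $i,j,k$. They therefore define a cubic form $\mu(Z)$, and at each point $(\mu,\nu)$ is a morphism from $(\Z,E)$ to $(\Sym^3V^*,\Sym^2V^*)$. It vanishes by Lemma \ref{mac} and the Algebraic Lemma. So $\chi_{ij}\perp W_m$, and \eqref{star} follows by induction.

Taking $\chi=f$ in \eqref{star}, we get $W\perp\dd_VV$, and hence $V\perp\dd_VW$. By \eqref{flag}, we can now apply \eqref{star} to every section $\chi$ of every $\Z_m$. The vectors $\chi_i,\chi_{ij}$ so obtained, together with $f_i,f_{ij}$, span $\dd_VW$.
\end{proof}

Next we must control the derivatives of $W$ in the directions of $\Vb$. For a subbundle $K'\subseteq K$ and $1\le a\le q$, define
$$\delta_a:K'\to\operatorname{Hom}(\Vb_a,V/K'),\qquad\delta_a(Z)\xb=\dd_{\xb}Z\bmod K'.$$
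Let $K'_a=\ker\delta_a$, and let $R_a\subseteq V/K'$ be the span of all $\delta_a(Z)\xb$.

\begin{defn}
The subbundle $K'$ is \emph{diagonal} if each $\delta_a$ has rank at most one and the subspaces $R_1,\dots,R_q$ are linearly independent.
\end{defn}

The bundle $K$ itself is diagonal, by Lemma \ref{codazzi}(a).

\begin{lemma}\label{diag}
If $K'$ is diagonal, then so is each $K'_a$.
\end{lemma}

\begin{proof}
We may assume that $\delta_a(Z)=g(Z)\psi$, with $g\ne0$ and $\psi\ne0$. Let $\hat\delta_b$ and $\hat R_b$ denote the objects attached to $K'_a=\ker g$. Take sections $Z$ of $K'_a$, $\yb$ of $\Vb_a$ and $\xb$ of $\Vb_b$ such that $\dd_{\xb}Z\in K'$. Modulo $K'$ we have
\begin{equation}\label{dd}
\delta_a(\dd_{\xb}Z)\yb-\delta_b(\dd_{\yb}Z)\xb=\dd_{[\yb,\xb]}Z\in\sum_{c\ne a}R_c .
\end{equation}

If $b=a$, then the condition on $\xb$ is automatic and the left side lies in $R_a$. So
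$$g(\dd_{\xb}Z)\,\psi(\yb)=g(\dd_{\yb}Z)\,\psi(\xb).$$
Fixing $\yb$ with $\psi(\yb)\ne0$, we see that the forms $\xb\mapsto g(\dd_{\xb}Z)$ on $\Vb_a$, for $Z\in K'_a$, are all multiples of one form. Thus $\hat\delta_a$ has rank at most one. Also $\hat R_a\subseteq K'/K'_a$.

If $b\ne a$, then the $R_a$-component of \eqref{dd} gives $g(\dd_{\xb}Z)=0$. In other words, $\hat\delta_b(Z)\xb=0$ whenever $\delta_b(Z)\xb=0$. It follows first that $\hat\delta_b$ has rank at most one. Each element of $\hat R_b$ therefore has the form $\hat\delta_b(Z)\xb$, and it follows next that the projection $\hat R_b\to R_b$ is injective. Hence $\hat R_1,\dots,\hat R_q$ are independent.
\end{proof}

\begin{theorem}\label{bundle}
There are subbundles $\Z\subseteq K$ and $W\supseteq V$ such that

\textup{(a)} $W$ is $\Z$-invariant and orthogonal to $\dd_VW$;

\textup{(b)} $W=V+K_W$, where $K_W=\{b\in W:\dd_{\xb}b\in W\text{ for all }\xb\in\Vb\}$;

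\textup{(c)} $\dim V/\Z\le\frac16p^{3/2}+\frac32p$.
\end{theorem}

\begin{proof}
Start with $K'=K$. If $W(K'_a)\ne W(K')$ for some $a$, replace $K'$ by $K'_a$, and repeat. By Lemma \ref{diag}, $K'$ remains diagonal, so each step lowers $\dim K'$ by one. Each step also lowers $\dim W(K')$. By Lemma \ref{iso}, the process stops after at most $p/2$ steps. We then have
$$\dim K/K'\le p/2,\qquad W(K'_a)=W(K')\quad\text{for all }a.$$
Put $\Z=\Z(K')$, $E=E(K')$ and $W=W(K')$. Part (a) holds by Lemma \ref{iso}. By Lemma \ref{blocks}(a) and \eqref{corebound},
$$\dim V/\Z\le p'+\tfrac12p+p''+\tfrac16p^{3/2},$$
which is (c).

To prove (b), fix $a$, and let $(\Z',E')\subseteq(\Z,E)$ be the core attached to $K'_a$. For $\xb\in\Vb_a$, the maps
$$\mu(Z)=\dd_{\xb}Z\bmod\Z,\qquad\nu(e)=\nabla^\perp_{\xb}e\bmod N'+E$$
are tensorial in $Z\in\Z'$ and $e\in E'$. By Lemma \ref{codazzi}(c), they form a morphism from $(\Z',E')$ to the tame pair $(K'/\Z,N''/E)$. This morphism must vanish, so
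\begin{equation}\label{stay}
\dd_{\Vb_a}\Z'\subseteq\Z .
\end{equation}

Let $G_a=\{b\in W:\dd_{\xb}b\in W\text{ for all }\xb\in\Vb_a\}$. Take sections $Z$ of $\Z'$, $\xb$ of $\Vb_a$, $v$ of $V$ and $b$ of $G_a$. We have $\dd_T\Z\subseteq W$. By \eqref{stay} and Lemma \ref{codazzi}(b), we also have $[\xb,Z]\in\Z+\Vb_a$. Therefore
$$\dd_{\xb}\dd_vZ=\dd_v\dd_{\xb}Z+\dd_{[\xb,v]}Z\in W,\qquad
\dd_{\xb}\dd_Zb=\dd_Z\dd_{\xb}b+\dd_{[\xb,Z]}b\in W .$$
So $\dd_vZ$ and $\dd_Zb$ lie in $G_a$. Since $\dd_Zv\equiv\dd_vZ\bmod V$, the bundle $V+G_a$ is $\Z'$-invariant. It therefore contains $W(K'_a)=W$.

Thus, given $b\in W$, for each $a$ there is $X_a\in V$ with $b-X_a\in G_a$. Since $V_c\subseteq G_a$ for $c\ne a$, we may take $X_a\in V_a$. Then $b-\sum_aX_a$ lies in $\bigcap_aG_a=K_W$.
\end{proof}

From now on, fix $\Z$ and $W$ as in Theorem \ref{bundle}, and put $w=\dim W/V$. For sections $b$ of $K_W$ and $X$ of $V$, we have $\ip{b}{H(X,\xb)}=-\ip{\dd_{\xb}b}{X}=0$. Hence $N'\perp W$. Also $\dd_{\Vb}W\subseteq W+N'$, and so $\dd_TW\subseteq W^\perp$. We obtain an orthogonal decomposition
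$$W^\perp/W=N'\oplus C,\qquad\dim C=p''-2w,$$
and a tensor
$$\theta:T\times W\to W^\perp/W,\qquad\theta_ub=\dd_ub\bmod W .$$
Differentiating $\ip{\dd_ub}{b'}=0$ shows that $\theta$ is flat. For $X,Y\in V$ we have $\theta_XY=\theta_YX$. If $b$ is a section of $W$ with $\theta_ub=\theta_vb=0$, then
\begin{equation}\label{comm}
\theta_u(\dd_vb)-\theta_v(\dd_ub)=\theta_{[u,v]}b .
\end{equation}
For $b\in K_W$ and $X\in V$, flatness gives $\ip{\theta_ub}{\theta_{\xb}X}=\ip{\theta_{\xb}b}{\theta_uX}=0$. Thus
\begin{equation}\label{split}
\theta_{\Vb}W\subseteq N',\qquad\theta_TK_W\subseteq C .
\end{equation}
We will repeatedly show that a vector vanishes by placing it in both $N'$ and $C$.

Since $K_W\cap V=K$, we can identify $W/K_W$ with $V/K$, and then $\theta_{\xb}$ becomes $H(\cdot,\xb)$. By \eqref{comm} and Lemma \ref{blocks}(c), there are linear forms $g_a$ on $K_W$ such that
\begin{equation}\label{chain}
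\dd_{\xb}b\equiv\sum_ag_a(b)\,\psi_a(\xb)\mod K_W
\end{equation}
for every section $b$ of $K_W$. We set $g_a=0$ if $\psi_a=0$. Define
$$\NN=\{Z\in K:\theta_ZW=0\}\supseteq\Z,\qquad F=\dd_{\Vb}\NN\subseteq V .$$
Note that $\theta_T\NN=0$.

\begin{claim}\label{c1}
We have $\theta_TF\subseteq N'$, $\theta_FK_W=0$, and $F\cap K=\NN$.
\end{claim}

\begin{proof}
Let $X=\dd_{\xb}Z$, where $Z$ is a section of $\NN$. By \eqref{comm}, $\theta_uX=\theta_{\xb}(\dd_uZ)\in N'$. Next, $X$ is the $(1,0)$ part of $[\xb,Z]$. So for a section $b$ of $K_W$,
$$\theta_Xb=\theta_{[\xb,Z]}b=\theta_{\xb}(\dd_Zb)\in C\cap N'=0.$$
Finally, if $X\in F\cap K$ and $v\in V$, then $\theta_Xv=\theta_vX\in N'\cap C=0$. So $\theta_X$ vanishes on $V+K_W=W$.
\end{proof}

Let $\Lambda$ be the set of indices $a$ for which $g_a$ does not vanish on $\NN$. Put
$$V_\Lambda=K+\sum_{a\in\Lambda}V_a,\qquad V_*=K+\sum_{a\notin\Lambda}V_a .$$
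By \eqref{chain}, we have $F+K=V_\Lambda$ and $\dd_{\Vb_*}\NN\subseteq F\cap K=\NN$. Let $\widetilde G$ be the largest $\Vb_*$-invariant subbundle of $W$, and let $G=\widetilde G\cap K_W$.

Since $\NN$ is $\Vb_*$-invariant, so is $\dd_T\NN$. Hence $F\subseteq\dd_T\NN\subseteq\widetilde G$. On the other hand, $\theta_{\Vb_*}\widetilde G=0$, so $\widetilde G\subseteq K_W+V_\Lambda=K_W+F$. Therefore
\begin{equation}\label{G}
\dd_T\NN\subseteq\widetilde G=G+F .
\end{equation}
Moreover $G$ is $\Vb_*$-invariant, because by \eqref{chain}
$$\dd_{\Vb_*}G\subseteq(K_W+V_*)\cap(K_W+V_\Lambda)=K_W.$$

Now define
$$D=\{t\in T:\theta_tG=0\}=P\oplus\Vb,\qquad P=D\cap V .$$
By Claim \ref{c1} and \eqref{G}, we have $F\subseteq P$ and $\theta_D\widetilde G\subseteq N'$.

\begin{claim}\label{c2}
We have $\dd_DG\subseteq\widetilde G$, and $D$ is involutive.
\end{claim}

\begin{proof}
Let $b$, $t$ and $\xb$ be sections of $G$, $D$ and $\Vb_*$. Since $\dd_{\xb}b\in G$, equation \eqref{comm} gives $\theta_{[\xb,t]}b=\theta_{\xb}(\dd_tb)\in C\cap N'=0$. So $[\xb,t]\in D$. The identity $\dd_{\xb}\dd_tb=\dd_t\dd_{\xb}b+\dd_{[\xb,t]}b$ now shows that the subbundle $\dd_DG$ of $W$ is $\Vb_*$-invariant. Hence it lies in $\widetilde G$. For two sections $t,t'$ of $D$ it follows that
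$$\theta_{[t,t']}b=\theta_t(\dd_{t'}b)-\theta_{t'}(\dd_tb)\in C\cap N'=0,$$
so $[t,t']\in D$.
\end{proof}

Consequently $P$ is an involutive holomorphic subbundle of $T^{1,0}M$. Choose holomorphic coordinates in which $P$ is spanned by coordinate fields. Let $u$ be a generic linear combination of the $\dd/\dd z_i$ with constant coefficients. Then $[u,D]\subseteq D$. After shrinking $M$, the rank of $\theta_u$ on $G$ is maximal among all $\theta_v$, $v\in T$, and the same holds on $G\cap V$. Here we use that $\theta_{\Vb}G=0$. Define
$$L=\{b\in G:\theta_ub=0\}.$$

\begin{claim}\label{c3}
The bundles $P$ and $L$ satisfy the hypotheses of Theorem \ref{ext}.
\end{claim}

\begin{proof}
By Lemma \ref{moore} and \eqref{split}, $\theta_TL$ spans an isotropic subspace of $C$. So $W+\dd_TL$ is isotropic and orthogonal to $N'$, which gives (ii).

For sections $b$ of $L$ and $t$ of $D$, equation \eqref{comm} reads
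\begin{equation}\label{ut}
\theta_u(\dd_tb)=\theta_t(\dd_ub).
\end{equation}
If $t\in\Vb_*$, then $\dd_tb\in G$. So the left side lies in $C$ and the right side in $N'$, and both vanish. Thus $L$ is $\Vb_*$-invariant. For $\xb\in\Vb_*$ we have $\dd_{\xb}\dd_ub=\dd_u\dd_{\xb}b+\dd_{[\xb,u]}b$, and the last term lies in $\widetilde G$ by Claim \ref{c2}. So $\widetilde G+\dd_uL$ is a $\Vb_*$-invariant subbundle of $W$. Hence $\dd_uL\subseteq\widetilde G$.

Now let $t\in D$ be arbitrary. By Claim \ref{c2} and \eqref{G}, we can write $\dd_tb=b'+X$ with $b'\in G$ and $X\in F$. By \eqref{ut},
$$\theta_ub'=\theta_t(\dd_ub)-\theta_uX\in C\cap N'=0.$$
Thus $\dd_DL\subseteq L+F\subseteq L+P$, which is (i).
\end{proof}

Let $h:Q^{n+s}\to\R^{2n+p}$ be given by Theorem \ref{ext}. Then $s=\dim(V+L)/V\le w$, and $h$ is minimal if $f$ is. It remains to estimate the rank of $h$ along $M$. Let
$$\NN_0=\{Z\in\NN:\ \dd_uZ\in V\ \text{ and }\ \theta_u(\dd_uZ)\in N'\}.$$
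Both conditions are tensorial in $Z$. They define the kernels of bundle maps to $W/V$ and to $C$, so
\begin{equation}\label{last}
\dim\NN/\NN_0\le w+(p''-2w)\le p-s .
\end{equation}

Let $Z$ be a section of $\NN_0$. For $v\in V$, use \eqref{G} to write $\dd_vZ=b_v+X_v$, with $b_v\in G$ and $X_v\in F$. By Claim \ref{c1} and \eqref{split}, the definition of $\NN_0$ gives $b_u\in G\cap V$ and $\theta_ub_u=0$. By \eqref{comm} we have $\theta_u(\dd_vZ)=\theta_v(\dd_uZ)$. Taking $C$-components, and applying Lemma \ref{moore} to the restriction of $\theta$ to $G\cap V$, we get
$$\theta_ub_v=\theta_vb_u\in\theta_u(G\cap V).$$
Hence $b_v\in V+L$. It follows that $\dd_ZV\subseteq V+L$.

We also have $\dd_{\overline Z}V\subseteq V$, because $Z\in K$. Since $Z$ and $\overline Z$ lie in $D$, both $\dd_ZL$ and $\dd_{\overline Z}L$ lie in $V+L$. So $V+L=dh(T^{1,0}Q)|_M$ is preserved by $\dd_Z$ and $\dd_{\overline Z}$, and so is its conjugate. This means that $Z$ lies in the kernel of the complexified second fundamental form of $h$. By \eqref{last} and Theorem \ref{bundle}(c), the rank of $h$ along $M$ is at most
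$$n+s-\dim\NN_0\le\dim V/\Z+p\le\frac16p^{3/2}+\frac52p .$$
Finally, if $s=0$, then $h=f$. So $s\ge1$ whenever the rank of $f$ exceeds $\rho(p)$. This completes the proof of the Main Theorem. \qed

\section{Submanifolds without Extensions}

In this section we prove Theorem \ref{sharp}. We begin by observing that $f$ has no K\"ahler extension near a point where the values of $S$ span $N$. Indeed, for an extension $Q$, the space $T^{1,0}Q$ would be isotropic and strictly larger than $V$. So it would contain a nonzero vector $\lambda\in N$. Since $Q$ is K\"ahler, $\ip{S(X,Y)}{\lambda}=\ip{\nabla^Q_XY}{\lambda}=0$ for all sections $X,Y$ of $V$. This is impossible, because the form is nondegenerate on $N$.

Let $A=A_0\oplus\dots\oplus A_4$ be a commutative graded $\C$-algebra generated by $A_1$, with $A_4\cong\C$, such that the products $A_i\times A_{4-i}\to A_4$ are perfect pairings. Put $n=\dim A_1$ and $p=\dim A_2$. The symmetric form
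$$\ip ab=a_2b_2-a_1b_3-a_3b_1$$
on $A_1\oplus A_2\oplus A_3$ is nondegenerate, so we may identify this space with $\C^{2n+p}$ and its standard form. Define
$$\Phi(z)=z+\frac{z^2}2+\frac{z^3}6,\qquad f=\Phi+\overline\Phi:A_1\to\R^{2n+p}.$$
We have $\dd_v\Phi=v+vz+\frac12vz^2$, and therefore
$$\ip{\dd_v\Phi}{\dd_{v'}\Phi}=\big(1-\tfrac12-\tfrac12\big)vv'z^2=0.$$
So $f$ is a pluriharmonic immersion, and it induces the metric $2|d\Phi|^2$. This metric is K\"ahler and complete, because $\Phi$ is a proper holomorphic embedding. Thus $f$ is a complete minimal real K\"ahler submanifold.

At the point $z$, the map $a\mapsto a+az$ sends $A_2$ isomorphically onto a complement of $V$ in $V^\perp$. Since $\dd_v\dd_{v'}\Phi=vv'+vv'z$, this identifies $S$ with the multiplication $A_1\times A_1\to A_2$. So the values of $S$ span $N$ everywhere, and there are no local extensions. If $vA_1=0$, then $vA_3=0$ and hence $v=0$. So the rank is $n$ everywhere.

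It remains to choose $A$. The algebra $\C[y]/(y^5)$ gives a surface with $n=p=1$. For $p\ge2$, write
$$\lfloor p/2\rfloor=\binom{k+1}2+j,\qquad k\ge1,\quad 0\le j\le k.$$
We use a trivial extension, as in \cite[Example 4.3]{St}. Consider all cubic monomials in $x_1,\dots,x_k$, together with the monomials $x_0x_ax_b$ for $1\le a\le b\le j$. Let $B$ be the quotient of $\C[x_0,\dots,x_k]$ by the monomials that divide none of these. Let $A=B\oplus B^*$, where $B^*$ is the dual module, $B_i^*$ has degree $4-i$, and $B^*\cdot B^*=0$. The pairings into $A_4=B_0^*$ are perfect. The module $B^*$ is generated by $B_3^*$, so $A$ is generated by $A_1$. We have
$$\dim A_2=2\lfloor p/2\rfloor,\qquad\dim A_1\ge k+\binom{k+2}3+\binom{j+1}2.$$
If $p$ is odd, we take the product of the resulting submanifold with the surface above. The values of $S$ still span $N$, and the rank still equals the dimension $n$.

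Put $\kappa=k+1$ and $t=2j-k$. Then $p\le\kappa^2+t$ and $|t|\le k$, so
$$p^{3/2}\le(\kappa^2+t)\Big(\kappa+\frac t{2\kappa}\Big)\le\kappa^3+\frac32\kappa t+\frac k2,
\qquad 6n\ge\kappa^3+3j(j+1)+5k-1 .$$
Since $\frac32\kappa t-3j(j+1)=3j(k-j)-\frac32k\kappa\le0$, we conclude that $6n>p^{3/2}$. This proves Theorem \ref{sharp}. \qed

\end{document}
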